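\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Df}{\Delta_{f}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Solutions at infinity beyond boundedness]{Solutions of PDE's at infinity beyond boundedness: the Feller property, Green's formula and $L^1$-Liouville theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessa, Pigola and Setti proved that, on a stochastically complete Feller manifold, bounded solutions of $\Df u\geq\Lambda(u)$ outside a compact set decay at infinity. We remove their condition on $\Lambda$ at the origin, replace boundedness by a sharp finite mass condition, and prove the converse. We then characterize, by Liouville properties, the manifolds on which all solutions in $L^1+L^\infty$ decay, and those on which sublinear absorption forces compact support. Both classes are strictly smaller than that of stochastically complete Feller manifolds.
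\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper deals with non-negative solutions of
\begin{equation}\label{ineq}
\Df u\geq\Lambda(u)
\end{equation}
in the complement of a compact subset of a weighted manifold $M_f$. Its starting point is a theorem of G.P. Bessa, S. Pigola and A.G. Setti, \cite[Theorem 3]{BPS}. Suppose that $M_f$ is stochastically complete and Feller, and that $\Lambda\geq 0$ is continuous or non-decreasing, vanishes exactly at $0$, and satisfies
\begin{equation}\label{xi}
\liminf_{t\to0+}\Lambda(t)/t^{\xi}>0\quad\text{for some }0\leq\xi\leq1 .
\end{equation}
Then every bounded positive solution tends to zero at infinity. For $\xi<1$, compact support is obtained in \cite{BPS} under a further geometric assumption.

This theory was carried over to the $p$-Laplacian in \cite{BiPS}, again for bounded solutions. Unbounded solutions are usually handled by Keller--Osserman estimates, which need a superlinear $\Lambda$ together with curvature or volume bounds; see \cite{BMPR}. The question of when the Feller property implies the compact support principle is raised in \cite[Problem 5]{BMPR} and taken up in \cite{BiPS}. We make no curvature or volume assumption, and look for necessary and sufficient conditions.

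Our first result, Theorem \ref{th_main}, keeps the assumptions of \cite{BPS} on the manifold. Condition \eqref{xi} is dropped, and boundedness is replaced by the requirement that, for some $a\geq0$, the function $(u-a)_+$ be integrable and its Laplacian have finite mass. The conclusion characterizes stochastically complete Feller manifolds. If $\Lambda(t)\geq ct$, a solution on such a manifold decays \emph{if and only if} $\Df u$ has finite mass. Removing \eqref{xi} only takes a truncation, in the spirit of what is known for global solutions, \cite{GIMP}. Removing boundedness rests on a characterization of these manifolds by Green's formula, Theorem \ref{th_green}.

One would like to go further in two ways: to keep only the integrability of $(u-a)_+$, and to obtain compact support whenever $\xi<1$. We determine exactly when each is possible. By Theorem \ref{th_csp}, on an arbitrary weighted manifold the compact support principle for a concave $\Lambda$ is equivalent to a Liouville property built from the conjugate function of $\Lambda$. For $\xi=0$ this is the classical $L^1$-Liouville property for non-negative subharmonic functions, which therefore implies the Feller property. The same property governs the decay of solutions in $L^1+L^\infty$, Theorem \ref{th_L1}.

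In Theorem \ref{th_example} we construct complete Feller manifolds of finite volume on which the $L^1$-Liouville property fails. They show that the mass in Theorem \ref{th_main} cannot be allowed to diverge, however slowly, and that there is no nonlinearity for which stochastic completeness and the Feller property imply the compact support principle. As a by-product we characterize the $L^1$-positivity preserving property, the endpoint not covered by \cite{PV} and \cite{BM}.

\section{Notation}

We denote by $M_f$ a connected, non-compact Riemannian manifold $M$ without boundary, of dimension $m\geq2$, with the measure $d\vol_f=e^{-f}d\vol$, $f\in C^\infty(M)$, and the operator $\Df u=e^{f}\operatorname{div}(e^{-f}\nabla u)$. Geodesic completeness is assumed only where stated. Integrals, $L^p$ spaces and distributions refer to $d\vol_f$ unless another measure is shown. ``Near infinity'' means outside some compact set. We fix an exhaustion $D_n\nearrow M$ by smooth relatively compact domains.

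For $\lambda>0$ and smooth $\phi\geq0$, let $G^n_\lambda\phi$ be the solution of $(\lambda-\Df)g=\phi$ in $D_n$ with $g=0$ on $\partial D_n$, extended by zero. Then $G_\lambda^n\phi\nearrow G_\lambda\phi$, where the resolvent $G_\lambda$ has a positive symmetric kernel and $\lambda G_\lambda1\leq1$. The manifold is stochastically complete if and only if $\lambda G_\lambda1=1$ for one, hence every, $\lambda$; see \cite{Gr}.

For a smooth domain $\Omega\subset\subset M$, let $h_\lambda$ be the minimal positive solution of $\Df h=\lambda h$ on $M\setminus\overline\Omega$ with $h=1$ on $\partial\Omega$. It is the increasing limit of the solutions vanishing on $\partial D_n$. By a theorem of Azencott, \cite{Az} (see also \cite[Theorem 3.2]{PS} and its proof), the Feller property is equivalent to each of the following: $h_\lambda\to0$ at infinity for one, hence every, $\Omega$ and $\lambda$; $G_1\phi\to0$ at infinity for every $0\leq\phi\in C_c^\infty(M)$.

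A function $w\in L^1_{loc}$ is \emph{subharmonic} if $\Df w\geq0$ as a distribution. Then $\Df w$ is a Radon measure, and its total mass is called the \emph{mass} of $w$.

Fix a smooth concave $T:\mathbb R\to\mathbb R$ with $T(s)=s$ for $s\leq1$ and $T(s)=3/2$ for $s\geq2$, and set $T_t(s)=tT(s/t)$. If $v$ is locally Lipschitz and $\mu=\Df v$ is a measure, then
\begin{equation}\label{chain}
\Df T_t(v)=T_t'(v)\mu-\sigma_t,\qquad \sigma_t=-T_t''(v)|\nabla v|^2\geq0 .
\end{equation}
We use freely the resulting Kato inequality: if $\Df v\geq g\in L^1_{loc}$, then $\Df(v-a)_+\geq g\,\ind_{\{v>a\}}$.

\begin{definition}
A Borel function $\Lambda:[0,+\infty)\to[0,+\infty)$ is \emph{admissible} if it is locally bounded, $\Lambda(0)=0$, and $\inf_{[a,b]}\Lambda>0$ whenever $0<a<b$. A \emph{solution at infinity} of \eqref{ineq} is a non-negative, locally Lipschitz weak solution defined near infinity.
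\end{definition}

All the nonlinearities of \cite[Theorem 3]{BPS} are admissible. We use the convention $t^0=\ind_{\{t>0\}}$.

\section{Stochastic properties and Green's formula}

Grigor'yan and Masamune, \cite{GM}, characterized stochastic completeness by the identity $\int\Df v=0$, for functions in the domain of the Dirichlet Laplacian which are integrable together with their Laplacian. We show that the Feller property is exactly what is needed to replace the condition on the domain by $v\geq0$.

\begin{lemma}\label{lem_martin}
If $M_f$ is not Feller, then $\Df v=v$ has a positive integrable solution on $M$.
\end{lemma}

\begin{proof}
There are $0\leq\phi\in C_c^\infty(M)$ and $x_j\to\infty$ with $G_1\phi(x_j)\geq c>0$. The kernels $G_1(x_j,\cdot)$ solve $\Df v=v$ away from $x_j$ and have integral at most $1$. By interior estimates, a subsequence converges locally smoothly to a solution $v\geq0$ with $\int v\leq1$ and $\int v\phi\geq c$. The strong maximum principle gives $v>0$.
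\end{proof}

\begin{theorem}\label{th_green}
$M_f$ is stochastically complete and Feller if and only if $(\Df v)(M)=0$ for every non-negative, integrable, locally Lipschitz function $v$ such that $\Df v$ is a finite signed measure.
\end{theorem}

\begin{proof}
Assume that the identity holds. Taking $v=G_1\phi$ with $0\leq\phi\in C_c^\infty(M)$ gives $\int\phi\,(1-G_11)=0$, so $M_f$ is stochastically complete. It is Feller by Lemma \ref{lem_martin}.

Conversely, let $M_f$ be stochastically complete and Feller, let $v$ be as in the statement, and put $\mu=\Df v$ and $\psi_n=G_1^n1\nearrow1$. If $0\leq\phi\leq1$ is smooth, then $g_n=G_1^n\phi$ is Lipschitz with compact support, and
\[
\Df g_n=g_n-\phi\ind_{D_n}+\tau_n ,
\]
where $\tau_n\geq0$ is a measure on $\partial D_n$. Since $(\Df g_n)(M)=0$, the symmetry of $G_1^n$ gives $\tau_n(M)=\int_{D_n}\phi\,(1-\psi_n)$. Integrating \eqref{chain} against $g_n$ we obtain
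\begin{equation}\label{parts}
\int g_nT_t'(v)\,d\mu-\int g_n\sigma_t=\int_{D_n}T_t(v)(g_n-\phi)+\int T_t(v)\,d\tau_n .
\end{equation}

First take $\phi=1$. Since $0\leq T_t(v)\leq v$ and $0\leq T_t'\leq1$, we get $\int\psi_n\sigma_t\leq|\mu|(M)+\int v(1-\psi_n)$. Letting $n\to\infty$,
\begin{equation}\label{sigma}
\int\sigma_t\leq|\mu|(M)\qquad\text{for every }t>0 .
\end{equation}

Next take $\phi$ with compact support, and let $g=G_1\phi$. The last term of \eqref{parts} is at most $2t\,\tau_n(M)$, which tends to zero as $n\to\infty$. Hence
\[
\int g\,T_t'(v)\,d\mu-\int g\,\sigma_t=\int T_t(v)(g-\phi).
\]
The function $\sigma_t$ vanishes outside $\{v\geq t\}$, and this set leaves every compact set as $t\to\infty$. By the Feller property and \eqref{sigma}, $\int g\,\sigma_t\to0$. Therefore $\int g\,d\mu=\int v(g-\phi)$. Finally let $\phi\nearrow1$. Then $g\nearrow1$, and dominated convergence gives $\mu(M)=0$.
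\end{proof}

In particular, a stochastically complete manifold is Feller if and only if $\Df v=v$ has no positive integrable solution.

\section{Decay of solutions at infinity}

We can now prove the extension of \cite[Theorem 3]{BPS}.

\begin{theorem}\label{th_main}
Let $\Lambda$ be any admissible function. The following are equivalent.
\begin{enumerate}
\item[(i)] $M_f$ is stochastically complete and Feller.
\item[(ii)] Every bounded solution at infinity of \eqref{ineq} tends to zero.
\item[(iii)] A solution at infinity $u$ of \eqref{ineq} tends to zero whenever, for some $a\geq0$, the function $(u-a)_+$ is integrable and has finite mass near infinity.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Choose $\Omega$ so that $u$ is defined on a neighborhood of $M\setminus\Omega$, with $u\leq b$ there. Given $0<\varepsilon<b$, the function $z=(u-\varepsilon)_+$ satisfies $\Df z\geq\lambda z$ with $\lambda=b^{-1}\inf_{[\varepsilon,b]}\Lambda>0$. This is the linear case, treated in \cite{BPS}. Explicitly, by comparison,
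\[
z\leq b\,(h_\lambda+1-\lambda G_\lambda^n1)\quad\text{on }D_n\setminus\Omega .
\]
Letting $n\to\infty$ gives $z\leq b\,h_\lambda$, so $\limsup_{x\to\infty}u\leq\varepsilon$.

(ii)$\Rightarrow$(i). Suppose that (i) fails. Let $z=1-G_11$ if $M_f$ is stochastically incomplete, and $z=h_1$ otherwise. Then $z$ is bounded, $\Df z=z$ near infinity, and $\ell=\limsup_{x\to\infty}z>0$; in the first case the last claim follows from the maximum principle. Choose $A$ with $A\ell-1\geq\sup_{[0,2]}\Lambda$, and set $u=(A(z-\ell)+1)_+$. Near infinity we have $u\leq2$ and
\[
\Df u\geq(A\ell-1)\ind_{\{u>0\}}\geq\Lambda(u),
\]
but $\limsup_{x\to\infty}u=1$.

(iii)$\Rightarrow$(ii). Take $a=\sup u$.

(i)$\Rightarrow$(iii). It is enough to show that $u$ is bounded near infinity. Let $0\leq\zeta\leq1$ be smooth, zero on a sufficiently large compact set, and equal to $1$ outside a compact set $K$. Then $v=\zeta(u-a)_+$ is integrable on $M$, and $\mu=\Df v$ is a finite measure which is non-negative outside $K$. Fix $t>\max_Kv$ and let $z=v-T_t(v)$. Then $0\leq z\leq v$, and
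\[
\Df z=(1-T_t'(v))\mu+\sigma_t\geq0 .
\]
This measure is finite by \eqref{sigma}, hence zero by Theorem \ref{th_green}. So $z$ is a non-negative harmonic function vanishing on $K$. Thus $z\equiv0$, which gives $v\leq2t$.
\end{proof}

\begin{corollary}\label{cor_mass}
Let $M_f$ be stochastically complete and Feller, and let $\Lambda$ be admissible with $\Lambda(t)\geq ct$ for some $c>0$. A solution at infinity of \eqref{ineq} tends to zero if and only if it has finite mass near infinity.
\end{corollary}

\begin{proof}
If the mass is finite then $u$ is integrable near infinity, and Theorem \ref{th_main} applies with $a=0$. Conversely, suppose that $u\to0$, and let $v=\zeta u$ and $\mu=\Df v$, with $\zeta$ as above. The negative part $\mu_-$ is finite. The function $z_\varepsilon=v-T_\varepsilon(v)$ has compact support and $\Df z_\varepsilon\geq-\mu_-$, so $|\Df z_\varepsilon|(M)\leq2\mu_-(M)$. Since $z_\varepsilon\to v$ uniformly as $\varepsilon\to0$, the same bound holds for $|\mu|(M)$.
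\end{proof}

\begin{remark}\label{rem_osgood}
If $M_f$ is also geodesically complete, an argument going back to Yau and Nadirashvili, \cite{Na}, provides another class of decaying solutions. Let $\Phi$ be positive, continuous and non-decreasing, with $1/\Phi\in L^1(+\infty)$, and suppose that $\int_{\{u>a\}}\Phi(u)<+\infty$. For large $b$, the function $v=(u-b)_+$, extended by zero to a large domain $\Omega$, is subharmonic on $M$. Testing with $\zeta^2\int_0^v\Phi(s+b)^{-1}ds$, where $\zeta$ is Lipschitz with compact support, gives
\[
\int\zeta^2\frac{|\nabla v|^2}{\Phi(v+b)}\leq C\|\nabla\zeta\|_\infty^2\int_{\{u>b\}}\Phi(u).
\]
By completeness $v\equiv0$, so $u$ is bounded and Theorem \ref{th_main} applies. We shall see that the Feller property does not allow one to weaken the condition on $\Phi$.
\end{remark}

\section{Compact support and Liouville properties}

The compact support principle has so far been derived from geometric conditions, such as a lower bound for the Laplacian of the distance function; see \cite{PuRS}, \cite{BPS}, \cite{BMPR}. In this section we characterize it. We need a global form of a known approximation lemma; compare \cite{PV}, \cite{BM}.

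\begin{lemma}\label{lem_smooth}
If $w$ is subharmonic on $M$ and $\varepsilon>0$, there is a smooth subharmonic $\tilde w\geq w$ with $\int(\tilde w-w)<\varepsilon$.
\end{lemma}

\begin{proof}
Write $\Df w=\sum_{j\geq1}\mu_j$, where $\mu_j\geq0$ has compact support in $U_j$, and $\{U_j\}$ is a locally finite family of smooth relatively compact domains. Let $\Gamma_j$ be the Dirichlet Green kernel of $-\Df$ on $U_j$. It tends to $+\infty$ at the diagonal, so $T_t(\Gamma_j)$ is smooth on $U_j\times U_j$ and superharmonic in each variable. Hence
\[
p_j(x)=\int\big(\Gamma_j-T_t(\Gamma_j)\big)(x,y)\,d\mu_j(y)\geq0
\]
has compact support in $U_j$, and $\Df p_j+\mu_j$ is smooth and non-negative. For $t=t_j$ large, $\int p_j<2^{-j}\varepsilon$. The function $\tilde w=w+\sum p_j$ has a smooth non-negative Laplacian, so it is smooth.
\end{proof}

\subsection{A duality theorem}

In this subsection $\Lambda$ is admissible and concave, hence non-decreasing, and continuous on $(0,+\infty)$. A jump at $0$ is allowed. We also assume the usual condition of \cite{PSZ},
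\begin{equation}\label{KO}
F^{-1/2}\in L^1(0+),\qquad F(t)=\int_0^t\Lambda(s)\,ds .
\end{equation}
We set $\Lambda_n(t)=\min\{nt,\Lambda(t)\}$ and
\[
\Lambda^*(V)=\sup_{0\leq t\leq1}\{\Lambda(t)-Vt\},\qquad V\geq0 .
\]

\begin{definition}
$M_f$ has property $(L_\Lambda)$ if a subharmonic function $w\geq0$ on $M$ is constant whenever, for some $c>0$ and some measurable $V\geq0$,
\begin{equation}\label{dual}
\Df w\geq cVw\quad\text{as measures},\qquad\int\Lambda^*(V)\,w<+\infty .
\end{equation}
When $\Lambda(t)=t^\xi$, $0\leq\xi<1$, we write $(L_\xi)$. In this case $\Lambda^*(V)$ is comparable to $(1+V)^{-\xi/(1-\xi)}$.
\end{definition}

Thus $(L_0)$ says that non-negative integrable subharmonic functions are constant. This is the $L^1$-Liouville property of \cite{LS} and \cite{Li}, not to be confused with the property of the same name for superharmonic functions. By Lemma \ref{lem_smooth} it suffices to test it on smooth functions. Taking $V=0$ shows that every $(L_\Lambda)$ implies $(L_0)$.

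Deriving uniqueness theorems from cut-off functions with controlled Laplacian is a well established method; see \cite{BMS}, \cite{Gu}, \cite{BFP}. The main point below is the converse. It uses a separation argument of the kind employed for semilinear equations by Baras and Pierre, \cite{BaPi}. For a related linear duality, see \cite{QW}.

\begin{theorem}\label{th_csp}
Let $\Lambda$ be admissible and concave, and satisfy \eqref{KO}. On any weighted manifold the following are equivalent, and they imply the Feller property.
\begin{enumerate}
\item[(i)] For every $c>0$, each solution at infinity of $\Df u\geq c\Lambda(u)$ which tends to zero vanishes near infinity.
\item[(ii)] For every $c>0$ and every compact $K$ there is $\chi\in C^1_c(M)$ with $0\leq\chi\leq1$, $\chi=1$ near $K$, $\Df\chi\in L^\infty$ and $\Df\chi\leq c\Lambda(\chi)$.
\item[(iii)] $M_f$ has property $(L_\Lambda)$.
\end{enumerate}
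\end{theorem}

\begin{proof}
(i) \emph{implies the Feller property.} Let $h=h_1$, and suppose that $\ell=\limsup_{x\to\infty}h>0$. Then $u=(h-\ell)_+\leq1$ tends to zero and $\Df u\geq\ell\,\Lambda(u)/\Lambda(1)$. By (i), $h\leq\ell$ outside a compact set. The inequality is strict there, because $\Df h>0$ excludes local maxima. So $\max_{\partial D_n}h<\ell$ for large $n$. The maximum principle, applied to the functions approximating $h$, gives $h\leq\max_{\partial D_n}h$ outside $D_n$. This contradicts the definition of $\ell$.

\smallskip
(i)$\Rightarrow$(ii). Take $\Omega\supset K$. Since $\Lambda_n$ is Lipschitz and non-decreasing, there is a unique solution $0\leq u_n\leq2$ of
\begin{equation}\label{approx}
\Df u_n=c\Lambda_n(u_n)\ \text{ in }D_n\setminus\overline\Omega,\qquad u_n|_{\partial\Omega}=2,\quad u_n|_{\partial D_n}=0 .
\end{equation}
The right-hand sides are uniformly bounded. A subsequence therefore converges in $C^1_{loc}(M\setminus\Omega)$ to a function $u$ which lies in $W^{2,p}_{loc}$ for all finite $p$. We have $\Df u=c\Lambda(u)$ on $\{u>0\}$, and both sides vanish a.e.\ on $\{u=0\}$.

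By concavity, $c\Lambda_n(t)\geq\lambda t$ on $[0,2]$ with $\lambda=c\min\{1,\Lambda(2)/2\}$. Hence $u\leq2h_\lambda\to0$, and by (i) $u$ vanishes near infinity. Let $\chi=T_{2/3}(u)$ outside $\Omega$ and $\chi=1$ in $\Omega$, and note that $\chi=1$ near $\overline\Omega$. Where $u>0$, the concavity of $T$ and $\Lambda$ gives
\[
\Df\chi\leq c\,T_{2/3}'(u)\Lambda(u)\leq c\,\frac{\chi}{u}\,\Lambda(u)\leq c\Lambda(\chi).
\]
Elsewhere $\Df\chi=0$ a.e.

\smallskip
(ii)$\Rightarrow$(iii). Let $w$ satisfy \eqref{dual}, let $\mu=\Df w$, and take $\chi$ as in (ii). Approximating $w$ by Lemma \ref{lem_smooth} shows that $\int\chi\,d\mu=\int w\Df\chi$. Therefore
\[
\mu(K)\leq c\int_{M\setminus K}w\,\big(\Lambda(\chi)-V\chi\big)\leq c\int_{M\setminus K}\Lambda^*(V)\,w .
\]
Letting $K\nearrow M$ gives $\mu=0$. So $w$ is harmonic and $Vw=0$ a.e., whence $w\in L^1$. The same argument, with $V=0$, shows that the subharmonic function $\sqrt{1+w^2}-1$ is harmonic. This forces $\nabla w=0$.

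\smallskip
(iii)$\Rightarrow$(i). Suppose that (i) fails. Then there are $c>0$ and a solution of $\Df u\geq3c\Lambda(u)$ on a neighborhood of some $M\setminus\Omega$, such that $u\to0$ but $u(x_j)>0$ along a sequence $x_j\to\infty$. We construct a non-constant $w$ satisfying \eqref{dual}.

\emph{Step 1. There is a positive $\eta\in C^2(M)$ with $\Df\eta\leq c\Lambda(\eta)$ and $\eta(x_j)<u(x_j)$ for all $j$.}
Let $\beta$ be the inverse of $t\mapsto\int_0^t(2F)^{-1/2}$. Then $\beta\in C^2([0,+\infty))$ and $\beta(0)=\beta'(0)=0$. For $s>0$ we have $\beta(s)>0$, $\beta''(s)=\Lambda(\beta(s))$ and $0\leq\beta'(s)\leq s\Lambda(\beta(s))$. Let $\{\phi_k\}_{k\geq1}$ be a locally finite smooth partition of unity with compact supports, and let $\eta_k=\beta(\varepsilon_k\phi_k)$. Then
\[
\Df\eta_k\leq C_k\varepsilon_k^2\Lambda(\eta_k),
\]
with $C_k$ independent of $\varepsilon_k$. Each support contains only finitely many $x_j$. So we can choose $\varepsilon_k>0$ such that $C_k\varepsilon_k^2\leq2^{-k}c$ and $\eta_k(x_j)<2^{-k}u(x_j)$ for all $j$. Take $\eta=\sum\eta_k$.

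\emph{Step 2. Let $\mathcal C$ be the set of all $0\leq\chi\in C_c^\infty(M)$ with $\chi\geq u$ on $\partial\Omega$. No $\chi\in\mathcal C$ satisfies $\Df\chi\leq c\Lambda(\chi)+c\Lambda(\eta)$ on $M$.}
Otherwise, consider $z=u-\eta-\chi$ on $M\setminus\Omega$. It is negative on $\partial\Omega$ and positive at $x_j$ for large $j$, and $\limsup_{x\to\infty}z\leq0$. On $\{z>0\}$ we have $u>\eta$ and $u>\chi$, so
\[
\Df z\geq3c\Lambda(u)-2c\Lambda(\eta)-c\Lambda(\chi)\geq0 .
\]
For small $\varepsilon>0$, the function $(z-\varepsilon)_+$, extended by zero, is then a non-zero subharmonic function with compact support. This is impossible.

\emph{Step 3. Separation.}
Give $C_c(M)$ the norm $\|g\|=\sup|g|/(c\Lambda(\eta))$, and let
\[
\mathcal G=\{g\in C_c(M):\ g\geq\Df\chi-c\Lambda(\chi)\text{ for some }\chi\in\mathcal C\}.
\]
This set is non-empty, and it is convex because $\Lambda$ is concave. By Step 2 it misses the open unit ball. The Hahn--Banach theorem yields a linear functional which is at least $1$ on $\mathcal G$. Since $\mathcal G$ is stable under adding non-negative elements of $C_c(M)$, the functional is positive, so it is given by a Radon measure $\nu\geq0$. Evaluating at $\Df\chi-c\Lambda_n(\chi)\in\mathcal G$ and letting $n\to\infty$, we get
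\begin{equation}\label{HB}
\int\Df\chi\,d\nu\geq1+c\int\Lambda(\chi)\,d\nu\qquad\text{for all }\chi\in\mathcal C .
\end{equation}
Fix $\chi_0\in\mathcal C$. Taking $\chi=\chi_0+s\phi$ with $0\leq\phi\in C_c^\infty(M)$ and $s\to+\infty$ shows that $\mu=\Df\nu$ is a non-negative measure. Locally, $\nu$ is then a harmonic function minus a Green potential. Thus $\nu=w\,d\vol_f$ with $w\geq0$ subharmonic. By \eqref{HB}, $C:=\int\chi_0\,d\mu\geq1$, so $w$ is not constant.

\emph{Step 4. The integral condition.}
Taking $\chi=\chi_0+\phi$ in \eqref{HB} gives
\[
c\int\Lambda(\phi)\,w-\int\phi\,d\mu\leq C .
\]
This extends to every bounded Borel $\phi\geq0$ with compact support. Indeed, we may approximate $\phi$ boundedly and $(\mu+\vol_f)$-a.e.\ by smooth non-negative functions with supports in a fixed compact set, and use Fatou's lemma and the lower semicontinuity of $\Lambda$.

Let $q$ be the density of the absolutely continuous part of $\mu$. Set $V=q/(cw)$ on $\{w>0\}$ and $V=0$ elsewhere, so that $\mu\geq cVw$. Redefining $\phi$ to be zero on $\{w=0\}$ and on a null set carrying the singular part of $\mu$, we find
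\[
\int w\,\big(\Lambda(\phi)-V\phi\big)\leq C/c .
\]
Enumerate the rationals of $[0,1]$, starting with $0$. For $x\in D_n$ let $\phi(x)$ be the first maximizer of $\Lambda(t)-V(x)t$ among the first $n$ of them, and let $\phi=0$ off $D_n$. Monotone convergence gives $\int\Lambda^*(V)\,w\leq C/c$. Hence $(L_\Lambda)$ fails.
\end{proof}

Concavity is needed to make $\mathcal G$ convex. Theorem \ref{th_csp} thus decides the compact support principle for every nonlinearity comparable, near $0$, to a concave one satisfying \eqref{KO}. We make no claim about other nonlinearities.

\subsection{Integrable solutions}

A non-negative function $u$ belongs to $L^1+L^\infty$ exactly when $(u-a)_+$ is integrable for some $a$. This class contains every $L^p$, $1\leq p\leq\infty$. We now determine when the assumption on the mass can be removed from Theorem \ref{th_main}.

\begin{lemma}\label{lem_lambda}
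Let $w\geq0$ be smooth, integrable, subharmonic and non-constant on $M$. For every $\lambda>0$ there is a smooth $u\not\equiv0$ with $0\leq u\leq w$ and $\Df u\geq\lambda u$ on $M$.
\end{lemma}

\begin{proof}
Replacing $w$ by $\sqrt{1+w^2}-1$, we may assume that $\Df w\not\equiv0$. The function $z=w-\lambda G_\lambda w\leq w$ is smooth and integrable, and
\[
(\Df-\lambda)z=\Df w\geq0,\qquad\int z=\int w\,(1-\lambda G_\lambda1)\geq0 .
\]
Since $z\not\equiv0$, we can choose $0<2\varepsilon<\sup z$. The function $\theta(s)=s-T_\varepsilon(s)$ is convex and non-decreasing, with $0\leq\theta(s)\leq s_+$. So $u=\theta(z)$ satisfies $\Df u\geq\lambda z\,\theta'(z)\geq\lambda u$.
\end{proof}

\begin{theorem}\label{th_L1}
Let $M_f$ be a weighted manifold.
\begin{enumerate}
\item[(a)] If $M_f$ is stochastically complete and has property $(L_0)$, then, for every admissible $\Lambda$, all solutions at infinity of \eqref{ineq} in $L^1+L^\infty$ tend to zero. Conversely, if this conclusion holds for one admissible $\Lambda$ with $\Lambda(t)\leq C(1+t)$, then $M_f$ is stochastically complete and has property $(L_0)$.
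\item[(b)] Let $0\leq\xi<1$. If $M_f$ is stochastically complete and has property $(L_\xi)$, then, for every admissible $\Lambda$ satisfying \eqref{xi} with this exponent, all solutions at infinity in $L^1+L^\infty$ vanish near infinity. Conversely, if all bounded solutions at infinity of $\Df u\geq u^\xi$ vanish near infinity, then $M_f$ is stochastically complete and has property $(L_\xi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Theorem \ref{th_csp}, $M_f$ is Feller. Let $u\in L^1+L^\infty$ be a solution. For large $\Omega$ and $b$, the function $(u-b)_+$, extended by zero to $\Omega$, is subharmonic and integrable on $M$. It vanishes by $(L_0)$, so $u$ is bounded and Theorem \ref{th_main} applies.

Conversely, stochastic completeness follows from Theorem \ref{th_main}. If $(L_0)$ fails, Lemmas \ref{lem_smooth} and \ref{lem_lambda} give a smooth integrable $z\geq0$ with $\Df z\geq Cz$ and, after scaling, $\sup z>1$. Then $u=(z-1)_+\not\equiv0$ is integrable and
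\[
\Df u\geq C(1+u)\ind_{\{u>0\}}\geq\Lambda(u)\quad\text{on }M.
\]
By the maximum principle, $u$ does not tend to zero.

(b) By (a), $u\to0$. Hence $\Df u\geq cu^\xi$ near infinity, and Theorem \ref{th_csp} applies. The converse follows from Theorems \ref{th_main} and \ref{th_csp}, because for $\Lambda(t)=t^\xi$ the constant $c$ can be removed by scaling $u$.
\end{proof}

\section{Sharpness of the assumptions}

We have seen that $(L_0)$ implies the Feller property. The converse fails, even for complete manifolds of finite volume. The same construction shows that the mass condition of Theorem \ref{th_main} and the condition on $\Phi$ in Remark \ref{rem_osgood} are optimal. In this section $f=0$.

\begin{theorem}\label{th_example}
Let $\Phi$ be positive, continuous and non-decreasing on $[0,+\infty)$, with $1/\Phi\notin L^1(+\infty)$, and let $\omega(R)\to+\infty$ as $R\to+\infty$. In every dimension $m\geq2$ there is a geodesically complete, stochastically complete, Feller manifold of finite volume carrying a smooth unbounded $u\geq0$ with
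\[
\Delta u\geq u,\qquad\int_M\big(u+\Phi(u)\big)<+\infty,\qquad\int_{B_R}\Delta u\leq\omega(R)\ \text{ for large }R .
\]
On this manifold, for every admissible $\Lambda$, inequality \eqref{ineq} has a solution at infinity which tends to zero but does not vanish near infinity.
\end{theorem}

\begin{proof}
It suffices to treat $m=2$, and then take the product with a flat torus of unit volume. By the condensation test, replacing $\Phi(t)$ with $\Phi(t)+t+1$ preserves the assumption, so we suppose that $\Phi(t)\geq t+1$.

\emph{Step 1. A subharmonic function on $\mathbb C$.}
Choose $1\leq L_k\nearrow+\infty$ with $\omega(R)\geq4\pi(k+3)$ for $R\geq L_k$. Let $s_1=3$, and choose $s_{k+1}\geq2s_k$ so large that
\[
I_k=\int_{s_k}^{s_{k+1}}\frac{ds}{\Phi((k+1)s)}\geq2^kL_k^2 .
\]
Set $a_k=e^{s_k}$, $r_k=a_k^{-k}$ and $U(z)=\sum_{j\geq1}\log|1-z/a_j|$. If $a_1\leq|z|\leq a_{k+1}$, each of the first $k$ terms is at most $\log|z|$, and the others add up to at most $2$. Thus
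\begin{equation}\label{U}
U(z)\leq(k+1)\log|z|\qquad\text{for }a_1\leq|z|\leq a_{k+1}.
\end{equation}
If $|z-a_k|\leq r_k$, the $k$-th term is at most $-(k+1)s_k$, each earlier term is at most $s_k$, and the later ones add up to at most $1$. So $U<0$ on this disc.

\emph{Step 2. The metric.}
Take a smooth positive function $b$ on $\mathbb R$ such that, for every $k$,
\[
b(s)\leq\frac{2L_k}{I_k\,\Phi((k+1)s)}\ \text{ on }[s_k,s_{k+1}],\qquad\int_{s_k}^{s_{k+1}}b\,ds\geq L_k .
\]
Let $\rho_0$ be smooth and positive on $\mathbb C$, and equal to $b(\log|z|)^2/|z|^2$ for $|z|\geq a_1$. For $k\geq1$, let $\rho_k\geq0$ be a smooth function of $|z-a_k|$, supported in $r_k/2<|z-a_k|<r_k$, with Euclidean integral $1/s_k$. Let $M$ be $\mathbb C$ with the metric $\rho\,|dz|^2$, where $\rho=\sum_{k\geq0}\rho_k$.

The annulus $a_k\leq|z|\leq a_{k+1}$ has width at least $L_k$, so $M$ is complete. It is conformal to $\mathbb C$, hence parabolic and stochastically complete. By \eqref{U}, the Euclidean integral of $\Phi(U_+)\rho_0$ over this annulus is at most $8\pi L_k^2/I_k\leq8\pi2^{-k}$. That of $\Phi(U_+)\rho_k$ over $\mathbb C$ is $\Phi(0)/s_k$. Therefore $\int_M\Phi(U_+)<+\infty$. In particular, $M$ has finite area and $U_+$ is integrable.

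\emph{Step 3. $M$ is Feller.}
Otherwise, Lemma \ref{lem_martin} gives $v>0$ whose Euclidean Laplacian is $\rho v$, with $\int\rho v\,dx\,dy=2\pi\kappa\in(0,+\infty)$. Let $\mathcal M(p,r)$ be the mean of $v$ on the circle $|z-p|=r$. Then
\begin{equation}\label{jensen}
r\,\partial_r\mathcal M(p,r)=\frac1{2\pi}\int_{|z-p|<r}\rho v\,dx\,dy .
\end{equation}
Thus $\mathcal M(0,r)/\log r\to\kappa$. For large $k$ there is therefore a point of modulus $a_k/2$ at which $v\geq\kappa s_k/2$. This point lies within $3a_k/2$ of $a_k$. Since $v$ is positive and subharmonic, the Poisson formula on the disc $|z-a_k|<2a_k$ gives $7\,\mathcal M(a_k,2a_k)\geq\kappa s_k/2$.

Let $2\pi\kappa_k$ be the Euclidean integral of $\rho v$ over $|z-a_k|<a_k/2$. Integrating \eqref{jensen} from $r$ to $a_k/2$, and from $a_k/2$ to $2a_k$, we obtain
\[
\mathcal M(a_k,r)\geq\frac{\kappa s_k}{14}-\kappa\log4-(k+1)\kappa_ks_k\qquad\text{for }r_k/2\leq r\leq r_k .
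\]
Since $\rho_k$ is radial about $a_k$, it follows that
\[
2\pi\kappa_k\geq\int\rho_kv\,dx\,dy\geq\frac{\kappa}{14}-\frac{\kappa\log4}{s_k}-(k+1)\kappa_k .
\]
Hence $\kappa_k\geq c/k$ for large $k$, with $c>0$. But the discs $|z-a_k|<a_k/2$ are disjoint, so $\sum\kappa_k\leq\kappa$. This is a contradiction.

\emph{Step 4. The solutions.}
The function $w=U-T(U)$, set equal to zero at the points $a_k$, is smooth, subharmonic and non-constant, with $0\leq w\leq U_+$. Lemma \ref{lem_lambda} gives a smooth $u\not\equiv0$ with $0\leq u\leq U_+$ and $\Delta u\geq u$. It is unbounded by stochastic completeness, and $\int_M\Phi(u)<+\infty$.

Integrate the analogue of \eqref{jensen} for $u$, with $p=0$, from $a_{k+1}$ to $a_{k+1}^2\leq a_{k+2}$. Together with \eqref{U}, this gives
\[
\int_{|z|<a_{k+1}}\Delta u\leq4\pi(k+2).
\]
If $L_{k-1}\leq R\leq L_k$, the geodesic ball $B_R$ centered at $0$ lies in $|z|<a_{k+1}$, and $4\pi(k+2)\leq\omega(R)$.

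Finally, $w$ violates $(L_0)$. By Theorem \ref{th_csp} there is a solution at infinity of $\Delta u_0\geq c\ind_{\{u_0>0\}}$ which tends to zero without vanishing near infinity. Given an admissible $\Lambda$, choose $A$ with $Ac\geq\sup_{[0,1]}\Lambda$. Then $Au_0$ solves \eqref{ineq} near infinity.
\end{proof}

\begin{example}
In Theorem \ref{th_main} (iii), integrability cannot be relaxed to weak integrability. A complete hyperbolic surface of finite area with one cusp is stochastically complete and Feller, its curvature being bounded below. On the cusp, with metric $dr^2+e^{-2r}d\theta^2$, the unbounded function $u=e^r-r$ satisfies $\Delta u=1$. It has finite mass, and $\vol\{u>t\}=O(1/t)$.
\end{example}

The last two examples are model surfaces, obtained by attaching a disc to an end $I\times\mathbb S^1$ with metric
\begin{equation}\label{model}
\frac{p\,p'}{H}\Big(\frac{dt^2}{p^2}+d\theta^2\Big).
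\end{equation}
Here $H$, $p$ and $p'$ are smooth positive functions of $t\in I$. The area element is $(p'/H)\,dt\,d\theta$, and $\Delta v=H\,(pv')'/p'$ for $v=v(t)$. In particular, $\Delta t=H(t)$.

\begin{example}
No growth of $\Lambda$ forces all solutions to decay. Let $I=[1,+\infty)$ and $H\geq\Lambda$. Choose $p\geq1$ with $p'/p\geq H$ on infinitely many disjoint unit intervals. Separate them by intervals on which $p$ at most doubles, and which are so long that $\int dt/p=+\infty$. The surface is complete and parabolic. It is a model of infinite area, hence Feller by \cite[Section 4]{PS}. Yet $u=t$ is an unbounded solution at infinity of \eqref{ineq}.
\end{example}

\begin{example}
The properties $(L_\xi)$ are pairwise inequivalent. Fix $0<\xi<1$, and take $I=(0,1]$ and $H=t^\xi$ in \eqref{model}. Let $t_1=1/2$ and $t_{n+1}=(t_n/80)^{1/\xi}$. Working from right to left, choose $p$ so that
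\begin{enumerate}
\item[(a)] $p(t)/t$ is constant on $[t_n,2t_n]$;
\item[(b)] $p'/p\geq16\,t_n^{-2}$ on $[t_n/4,t_n/2]$, and $p(t_n/4)\leq t_{n+1}^2$;
\item[(c)] $p(t_n/8)\leq2p(2t_{n+1})$.
\end{enumerate}
By (b), the surface is complete and has finite area, so it is stochastically complete. The solution $u=t$ shows that $(L_\xi)$ fails.

We claim that $(L_\gamma)$ holds for every $0<\gamma<\xi$, and hence also for $\gamma=0$. With rotationally symmetric domains, the limit of the solutions of \eqref{approx} is a non-decreasing function $v(t)$ solving $\Delta v=cv^\gamma$. If it vanishes near $t=0$, its truncation is a cut-off as in Theorem \ref{th_csp} (ii). Suppose instead that $v>0$. Rescale so that $c=1$, and put $v_n=v(t_n)$ for large $n$.

Integrating the equation over $[t_{n+1},2t_{n+1}]$ and using (a) gives
\[
v'(2t_{n+1})\geq\tfrac14\,t_{n+1}^{-\xi}v_{n+1}^\gamma=20\,v_{n+1}^\gamma/t_n .
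\]
As $pv'$ increases, (c) yields $v'\geq10\,v_{n+1}^\gamma/t_n$ on $[2t_{n+1},t_n/8]$, an interval of length at least $t_n/10$. So $v_n-v_{n+1}\geq v_{n+1}^\gamma$. It follows that $v_n\to0$, and then that $\log(1/v_n)\geq c_1\gamma^{-n}$ for large $n$, with $c_1>0$.

On the other hand, in the variable $y=\log(t/t_n)\in[0,\log2]$ the equation reads $v_{yy}=t^{1-\xi}v^\gamma\geq t_nv^\gamma$. Hence $v_y^2\geq t_n(v-v_n)^{1+\gamma}$, and a further integration gives $v_{n-1}^{1-\gamma}\geq c_2t_n$ with $c_2>0$. Since $\log(1/t_n)=O(\xi^{-n})$ and $\gamma<\xi$, the two estimates are incompatible.
\end{example}

\section{Applications to geometry and PDE's}

\subsection{Positivity preservation}

Following G\"uneysu, \cite{Gu}, a Riemannian manifold is $L^p$-positivity preserving if every $v\in L^p$ with $(1-\Delta)v\geq0$ as a distribution is non-negative. For $1<p<\infty$ this holds on all complete manifolds, \cite{PV}. For $p=\infty$ it is equivalent to stochastic completeness, \cite{BM}. For $p=1$, sufficient conditions and counterexamples can be found in \cite{BM}, \cite{BFP}.

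\begin{corollary}
On any Riemannian manifold the following are equivalent:
\begin{enumerate}
\item[(i)] the $L^1$-positivity preserving property;
\item[(ii)] property $(L_0)$;
\item[(iii)] the existence of the cut-offs of Theorem \ref{th_csp} (ii) for $\Lambda(t)=t^0$.
\end{enumerate}
They imply the Feller property, and are strictly stronger than it.
\end{corollary}

\begin{proof}
If $v\in L^1$ and $(1-\Delta)v\geq0$, then $\Delta v_-\geq v_-$ by the Brezis--Kato inequality, \cite[Proposition 4.1]{PV}. Under $(L_0)$, the function $v_-$ is constant, hence zero. If $(L_0)$ fails, take $v=-u$, with $u$ given by Lemmas \ref{lem_smooth} and \ref{lem_lambda}. The rest follows from Theorems \ref{th_csp} and \ref{th_example}.
\end{proof}

\subsection{Bakry--\'Emery curvature}

By Theorem \ref{th_csp}, every $L^1$-Liouville theorem is also a criterion for the Feller property. For instance, Wu and Wu, \cite[Theorem 1.5]{WW}, proved $(L_0)$ for complete $M_f$ such that $Ric+\mathrm{Hess}f$ is bounded below and $|f|$ grows at most linearly. The curvature bound also gives stochastic completeness; see \cite{BPS}. We deduce the following, where, in contrast with the curvature criterion of Qian used in \cite{BPS}, no bound on $\nabla f$ is required.

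\begin{corollary}
Let $M_f$ be complete, with $Ric+\mathrm{Hess}f$ bounded below and $|f(x)|\leq C(1+d(x,o))$ for some $o\in M$. Then $M_f$ is Feller and, for every admissible $\Lambda$, each solution at infinity of \eqref{ineq} in $L^1+L^\infty$ tends to zero. If $\liminf_{t\to0+}\Lambda(t)>0$, it vanishes near infinity.
\end{corollary}

\subsection{Conformal metrics}

The removal of \eqref{xi} allows us to apply the decay theorem directly to the conformal factor.

\begin{corollary}
Let $(M,\langle\,,\rangle)$ be stochastically complete and Feller, with $m\geq3$ and scalar curvature $S\geq0$ near infinity. Suppose that the metric $v^{4/(m-2)}\langle\,,\rangle$ has scalar curvature $\overline S\leq-B<0$ near infinity. Then $v\to0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $v$ is bounded;
\item[(ii)] $v$ and $\Delta v$ are integrable;
\item[(iii)] $\langle\,,\rangle$ is complete and the new metric has finite volume.
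\end{enumerate}
\end{corollary}

\begin{proof}
Near infinity, the Yamabe equation gives
\[
\frac{4(m-1)}{m-2}\,\Delta v=Sv-\overline S\,v^{\frac{m+2}{m-2}}\geq B\,v^{\frac{m+2}{m-2}} .
\]
In the first two cases apply Theorem \ref{th_main}. In the third, $v\in L^{2m/(m-2)}$, and Remark \ref{rem_osgood} applies.
\end{proof}

\end{document}
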